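\documentclass[12pt,fleqn]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[round]{natbib}

\newtheorem{observation}{Observation}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{axiom}{Axiom}
\newtheorem{assumption}{Assumption}

\title{Fixed-weight liability under shock propagation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    \noindent
    A shock travels through an acyclic network along a path that the affected agents select one edge at a time, and a liability rule divides the resulting losses. Gudmundsson, Hougaard, Makihara, and Rigos (2026) characterize by four axioms the rules that charge every agent a fixed share of the total, with a positive share for anyone who has a choice to make. This paper gives a short, self-contained proof of their theorem under the same assumptions. The agents are placed on a line and losses are written as tolls between consecutive positions. Liabilities then become a single function of the toll vector, which is unchanged when two neighboring tolls are merged. This observation replaces an extension lemma, a redistribution argument, and a path-independence argument. It also avoids an intermediate proposition of the original proof that does not hold as stated.

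    \medskip
    \noindent
    \textbf{Keywords:} Liability assignment, fixed-weight rules, efficient implementation, acyclic networks
\end{abstract}

\section{Introduction}

A firm that cannot honor all of its contracts must decide which customer to let down, and that customer may then face the same decision.
The damage done by a local shock therefore depends on a chain of choices, each made by a party who cares about her own bill.
Liability agreements are one way to steer these choices toward the least costly outcome.

\citet{GHMR}, henceforth GHMR, model this problem as a sequential game on a directed acyclic graph and place four requirements on the rule that divides the losses.
The equilibrium paths should be exactly the cheapest ones (\textit{efficient implementation}).
Payments should ignore contracts that were not canceled (\textit{realized-loss dependence}).
No deviation from equilibrium should lower the combined bill of the deviator and a partner (\textit{pairwise collusion-proofness}).
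Lastly, the unit of account should be immaterial (\textit{scale invariance}).
Their main theorem says that these axioms hold precisely for the \emph{fixed-weight} rules that give positive weight to every agent with several outgoing edges.

The substance of the theorem is that liabilities depend neither on the canceled path nor on where along it the losses arise.
This paper obtains both facts at once by a change of variables.
Arrange the agents on a line so that all edges point to the right and all sinks share the last position.
Put a \emph{toll} in each gap, and let the loss of an edge be the sum of the tolls it passes, as in Figure~\ref{FIG:tolls}.
Whatever the losses on a given path are, some toll vector reproduces them.
Every path pays every toll once, so all paths tie, and the two incentive axioms force them to carry the same liabilities.
We may thus read the liabilities off any path we like.
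A path that skips an agent sees only the sum of the two tolls next to her, so these two can be merged.
Merging from left to right leaves a single number, the total loss.

\begin{figure}[!htb]
    \centering
    \begin{tikzpicture}[xscale=2.3]
        \foreach \k in {0,1,2,3}{
            \draw [densely dotted] (\k+.5,-.3) -- (\k+.5,-1.9) node [below] {$x_{\k}$};
        }
        \node at (0,0) (s) {$s$};
        \node at (1,0) (a) {$1$};
        \node at (2,0) (b) {$2$};
        \node at (3,0) (c) {$3$};
        \node at (4,0) (t) {$t$};
        \draw [thick,->] (s) -- node [above] {$x_0$} (a);
        \draw [thick,->] (a) .. controls (1.3,1) and (2.7,1) .. node [above] {$x_1+x_2$} (c);
        \draw [thick,->] (c) -- node [above] {$x_3$} (t);
        \draw [->] (s) .. controls (.3,-1) and (1.7,-1) .. node [below] {$x_0+x_1$} (b);
        \draw [->] (b) .. controls (2.3,-1) and (3.7,-1) .. node [below] {$x_2+x_3$} (t);
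    \end{tikzpicture}
    \caption{Edge losses generated by tolls $x_0,\dots,x_3$. The thick path skips agent~$2$, so its losses stay the same when toll $x_1$ is merged into toll~$x_2$.}
    \label{FIG:tolls}
\end{figure}

\textit{Related literature.}
The model, the axioms, and the theorem are due to GHMR, and theirs is the only earlier proof I know of.
I keep three of its ideas: comparing tied paths at the agent where they separate, completing the losses on one path so that all paths tie, and moving losses past an agent with the help of a path that avoids her.
The contribution here is the toll representation, which lets the last two ideas operate inside one linear family of loss functions.
Section~\ref{SEC:discussion} describes what this saves.
The representation itself uses only standard material, since sums of tolls are differences of node potentials, familiar from shortest-path theory \citep[e.g.][]{Schrijver2003} and used in GHMR's Lemma~1.

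Fixed shares have been characterized before in other network problems.
\citet{HougaardTvede2015} derive them for the cost of connection networks, from axioms that include counterparts of \textit{realized-loss dependence} and of indifference among efficient outcomes.
\citet{JuarezKoXue2018} obtain related rules for dividing the value accumulated along a path chosen by a planner.
No result from any of these papers is used below.

\textit{Outline.}
Section~\ref{SEC:model} recalls the model.
Section~\ref{SEC:axioms} states the remaining axioms, two propositions, and the theorem.
Section~\ref{SEC:discussion} compares the argument with the original one, and Section~\ref{SEC:concluding} closes.
Appendix~\ref{APP:proofs} contains the complete proof and Appendix~\ref{APP:additional} a counterexample.

\section{Model} \label{SEC:model}

The setting and most of the notation are those of GHMR.

\subsection{Primitives}

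A finite set $N$ of at least three \textbf{agents} forms the nodes of a directed acyclic graph $(N,E)$.
Exactly one agent, the \emph{source}~$s$, has no incoming edge.
Write $N_i^+ = \{ j \mid ij \in E \}$ for the successors of~$i$, and call $i$ a \emph{sink} if she has none.
A \textbf{path} follows edges from $s$ to a sink.
The set of paths is $\mathcal{P}$, and $E_P$ is the edge set of path~$P$.
Acyclicity and uniqueness of the source imply that every agent and every edge lies on some path.

\begin{assumption}[No bottlenecks] \label{AS:bottleneck}
    Every agent other than the source and the sinks is avoided by some path.
\end{assumption}

A \textbf{loss function} $\ell \colon E \to \mathbb{R}_{\geq 0}$ gives the cost of canceling each edge, and $\mathcal{L}$ is the set of all loss functions.
The sum of the losses along a path or subpath $P$ is written $\ell(P)$.

\subsection{Efficient paths} \label{SUB:efficient}

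A path is \textbf{efficient} if it minimizes $\ell(P)$ over $\mathcal{P}$, and $\mathcal{E}(\ell)$ is the set of such paths.
Let $L_i$ be the least loss of a subpath from $i$ to a sink.
Thus $L_i = 0$ at sinks and $L_i = \min_{j \in N_i^+} ( \ell(ij) + L_j )$ elsewhere \citep{Bellman1957}.
Call an edge $ij$ \emph{tight} if it attains this minimum.
Summing the inequalities $\ell(jk) \geq L_j - L_k$ along a subpath from $i$ to a sink shows that its loss equals $L_i$ if and only if all its edges are tight.
In particular, the efficient paths are the paths made of tight edges.

\subsection{Liability rules}

\begin{definition}
    A \textbf{rule} is a map $\phi \colon \mathcal{P} \times \mathcal{L} \to \mathbb{R}^N_{\geq 0}$ with $\sum_i \phi_i(P,\ell) = \ell(P)$ for all $P$ and~$\ell$.
\end{definition}

Here $\phi_i(P,\ell)$ is the liability of agent $i$ when the cancellations run along~$P$.

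\subsection{The induced game and efficient implementation}

Given $\phi$ and $\ell$, the agents play a game of perfect information.
Starting at the source, the agent who has been reached picks one of her successors, until a sink is reached.
A \emph{history} is a subpath starting at $s$, and a strategy $\sigma_i$ of a non-sink agent $i$ picks a successor at every history ending in~$i$.
A profile $\sigma$ produces a path $\Pi(\sigma)$, and each agent seeks to minimize her liability for that path.
\emph{Equilibrium} means subgame-perfect equilibrium in these pure strategies, and $\mathcal{S}(\ell;\phi)$ is the set of paths produced by equilibria.

\begin{axiom}[Efficient implementation]
    $\mathcal{S}(\ell;\phi) = \mathcal{E}(\ell)$ for all $\ell \in \mathcal{L}$.
\end{axiom}

\section{Axiomatic foundations} \label{SEC:axioms}

The other three axioms enter one at a time, and each supplies one step of the argument.

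\subsection{Pairwise collusion-proofness}

\begin{axiom}[Pairwise collusion-proofness]
    Let $\sigma$ be an equilibrium at $\ell \in \mathcal{L}$, let $P = \Pi(\sigma)$, and let $Q = \Pi(\sigma_i',\sigma_{-i})$ result from a deviation by some agent~$i$.
    Then
    \[
        \phi_i(P,\ell) + \phi_j(P,\ell) \leq \phi_i(Q,\ell) + \phi_j(Q,\ell)
        \quad \text{for all } j \in N.
    \]
\end{axiom}

For $j = i$, the inequality only repeats that $\sigma$ is an equilibrium.
We need the axiom only when all paths have the same total loss.
Every path is then an equilibrium outcome, so the inequality can be applied in both directions, starting from the end of the game.

\begin{proposition}[Invariance under complete ties] \label{PR:ties}
    Suppose that \textit{efficient implementation} and \textit{pairwise collusion-proofness} hold for $\phi$.
    If $\mathcal{E}(\ell) = \mathcal{P}$, then $\phi(P,\ell)$ is the same for all paths~$P$.
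\end{proposition}

\subsection{Realized-loss dependence}

\begin{axiom}[Realized-loss dependence]
    If $\ell, \ell' \in \mathcal{L}$ agree on every edge of a path $P$, then $\phi(P,\ell) = \phi(P,\ell')$.
\end{axiom}

Let $u \in \mathcal{L}$ equal $1$ on edges that enter a sink and $0$ on all other edges.
Merging tolls, as in Figure~\ref{FIG:tolls}, reduces every loss function to a multiple of~$u$.

\begin{proposition}[Reduction to final edges] \label{PR:reduction}
    Suppose that \textit{efficient implementation}, \textit{pairwise collusion-proofness}, and \textit{realized-loss dependence} hold for $\phi$.
    Then
    \[
        \phi(P,\ell) = \phi(P', \ell(P) \cdot u)
        \quad \text{for all } P,P' \in \mathcal{P} \text{ and } \ell \in \mathcal{L}.
    \]
\end{proposition}

\subsection{Scale invariance and fixed-weight rules}

\begin{axiom}[Scale invariance]
    $\phi(P,\alpha \cdot \ell) = \alpha \cdot \phi(P,\ell)$ for all $P \in \mathcal{P}$, $\ell \in \mathcal{L}$, and $\alpha > 0$.
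\end{axiom}

This axiom pulls the factor $\ell(P)$ out of the right-hand side in Proposition~\ref{PR:reduction}.
What remains is a constant vector in the simplex $\Delta^N = \{ w \in \mathbb{R}^N_{\geq 0} \mid \sum_i w_i = 1 \}$.

\begin{definition}[Fixed-weight rule]
    For $w \in \Delta^N$, the rule $\phi^w$ is given by $\phi^w(P,\ell) = \ell(P) \cdot w$.
\end{definition}

Let $\Delta^N_\star$ consist of those $w \in \Delta^N$ for which $w_i > 0$ whenever $\lvert N_i^+ \rvert > 1$.

\begin{theorem}[Characterization of fixed-weight rules; GHMR, Theorem~1] \label{TH:main}
    The rules satisfying \textit{efficient implementation}, \textit{pairwise collusion-proofness}, \textit{realized-loss dependence}, and \textit{scale invariance} are exactly the rules $\phi^w$ with $w \in \Delta^N_\star$.
\end{theorem}

\section{Discussion} \label{SEC:discussion}

\subsection{Steps that are no longer needed}

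After establishing invariance across tied paths, GHMR take three further steps to show that only total losses matter.
Their Lemma~1 builds a potential recursively in order to extend the losses on a given path to a complete tie.
Their Proposition~3 shifts losses between two adjacent edges by way of two auxiliary loss functions, decomposes a general redistribution into such shifts, and then deals with the edges off the path.
A shift may destroy the complete tie, so the lemma is invoked anew each time.
Their Proposition~4 uses the lemma once more to pass from one path to another.

The three short paragraphs proving Proposition~\ref{PR:reduction} replace all of this.
The extension amounts to copying the losses of the path into a vector and filling it up with zeros.
Merging two tolls gives another toll vector, so ties never have to be restored.
Every vector is carried to its final form by the same sequence of merges, so no redistribution has to be decomposed.
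The tolls make no reference to a path, so path independence needs no argument of its own.
GHMR's Propositions~3 and~4 and their Corollary~2 all follow at once from Proposition~\ref{PR:reduction}.

\subsection{Play off the equilibrium path}

The proof also repairs two steps of the original, both of which overlook how earlier movers respond to inefficient play off the equilibrium path.

First, GHMR's Proposition~2 asserts that \textit{efficient implementation} and \textit{pairwise collusion-proofness} equalize liabilities across efficient paths at \emph{every} loss function.
However, an agent who deviates toward another efficient path may trigger an inefficient continuation, and Observation~\ref{OBS:ties} in Appendix~\ref{APP:additional} shows that the assertion fails.
Their proof of Proposition~3 applies it at loss functions that can have inefficient paths.
With tolls there are no inefficient paths, so the weaker Proposition~\ref{PR:ties} above suffices.
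The stronger assertion does hold once \textit{realized-loss dependence} is added, as Proposition~\ref{PR:reduction} above shows.

Second, to exclude a zero weight for an agent with several options, GHMR start from a complete tie and raise the losses on all but one of her outgoing edges.
Earlier movers may then bypass her, and every equilibrium outcome may remain efficient (see again Appendix~\ref{APP:additional}).
The proof below lowers the loss on one of her edges instead, so that efficiency cannot be reached without her.

\section{Concluding remarks} \label{SEC:concluding}

The toll representation gives each hypothesis one role in deriving fixed weights.
The two incentive axioms make liabilities a function of the tolls.
\textit{Realized-loss dependence} makes this function determine the rule and, since there are no bottlenecks, makes it depend only on the sum of the tolls.
\textit{Scale invariance} makes it linear in that sum.

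\appendix

\section{Proofs} \label{APP:proofs}

\begin{proof}[\textbf{Proof of Proposition~\ref{PR:ties}} (Invariance under complete ties)]
    Fix $\ell$ with $\mathcal{E}(\ell) = \mathcal{P}$ and drop it from the notation.
    If the claim fails, choose paths $P,P'$ with $\phi(P) \neq \phi(P')$ whose common initial segment is as long as possible, and let $i$ be the agent at whom they separate.

    By \textit{efficient implementation}, some equilibrium produces~$P$.
    Let $i$ deviate from it by choosing her successor on~$P'$.
    The resulting path $Q$ shares a longer initial segment with $P'$ than $P$ does, so $\phi(Q) = \phi(P')$ by the choice of the pair.
    \textit{Pairwise collusion-proofness} therefore gives
    \[
        \phi_i(P) + \phi_j(P) \leq \phi_i(P') + \phi_j(P') \quad \text{for all } j \in N.
    \]
    Exchanging the roles of $P$ and $P'$ shows that these are equalities.
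    The case $j = i$ yields $\phi_i(P) = \phi_i(P')$, and the remaining cases then yield $\phi(P) = \phi(P')$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{PR:reduction}} (Reduction to final edges)]
    Give the non-sink agents the positions $0,1,\dots,m$ in a topological order, and give every sink the position $m+1$.
    Writing $r(i)$ for the position of $i$, we have $r(s) = 0$ and $r(i) < r(j)$ for each edge~$ij$.
    For a vector of tolls $x = (x_0,\dots,x_m) \in \mathbb{R}^{m+1}_{\geq 0}$, define $\ell_x \in \mathcal{L}$ by
    \begin{equation} \label{EQ:tolls}
        \ell_x(ij) = \sum_{r(i) \leq k < r(j)} x_k.
    \end{equation}
    Positions rise from $0$ to $m+1$ along any path, so every path has total loss $x_0 + \dots + x_m$.
    By Proposition~\ref{PR:ties}, $F(x) \equiv \phi(Q,\ell_x)$ does not depend on the path~$Q$.

    For $k \in \{1,\dots,m\}$, evaluate $F$ on a path that avoids the agent in position $k$, as provided by Assumption~\ref{AS:bottleneck}.
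    One edge of this path jumps over position $k$ and pays both $x_{k-1}$ and $x_k$, and its other edges pay neither.
    By \textit{realized-loss dependence}, $F(x)$ is thus unchanged when $(x_{k-1},x_k)$ is replaced by $(0,x_{k-1}+x_k)$.
    Doing this for $k = 1,\dots,m$ in turn gives
    \begin{equation} \label{EQ:merge}
        F(x) = F(0,\dots,0,\,x_0 + \dots + x_m).
    \end{equation}

    Given $P$ and $\ell$, set $x_{r(i)} = \ell(ij)$ for each $ij \in E_P$ and set all other tolls to zero.
    Then $\ell_x$ agrees with $\ell$ on $P$, and the tolls sum to $\ell(P)$.
    By \textit{realized-loss dependence} and~\eqref{EQ:merge},
    \[
        \phi(P,\ell) = F(x) = F(0,\dots,0,\ell(P)) = \phi(P',\ell(P) \cdot u),
    \]
    where the last equality holds because toll $x_m$ is paid exactly by the edges entering a sink.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{TH:main}} (Characterization of fixed-weight rules)]
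    \textsc{Part I:} \emph{The axioms imply fixed weights.}
    Fix a path $P'$ and let $w = \phi(P',u)$, which lies in $\Delta^N$ because $u(P') = 1$.
    If $\ell(P) > 0$, Proposition~\ref{PR:reduction} and \textit{scale invariance} give $\phi(P,\ell) = \ell(P) \cdot w$.
    If $\ell(P) = 0$, the same holds because liabilities are non-negative and sum to zero.
    So $\phi = \phi^w$.

    \medskip
    \textsc{Part II:} \emph{These weights lie in $\Delta^N_\star$.}
    Suppose that $w_i = 0$ for an agent $i$ with distinct successors $j$ and~$j'$.
    Set all tolls in~\eqref{EQ:tolls} to $1$, and then lower the loss on the single edge $ij$ to zero.
    The total loss of a path now depends only on whether it uses $ij$, and the efficient paths are those that do.
    Take any profile in which $i$ always chooses~$j'$.
    In no subgame can a deviation by another agent affect whether $ij$ is used, and $i$ pays nothing in any event.
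    The profile is therefore an equilibrium.
    Its outcome avoids $ij$, contrary to \textit{efficient implementation}.

    \medskip
    \textsc{Part III:} \emph{Each $\phi^w$ with $w \in \Delta^N_\star$ satisfies the axioms.}
    \textit{Realized-loss dependence} and \textit{scale invariance} are clear from the definition.
    Fix $\ell$ and a history $H$ ending in a non-sink agent $i$, and suppose that tight edges are chosen at all longer histories.
    Choosing $j$ then costs her $w_i \cdot (\ell(H) + \ell(ij) + L_j)$.
    Either $w_i > 0$ or she has only one outgoing edge, so her optimal choices are exactly her tight edges.
    By backward induction, the equilibria are exactly the profiles that choose a tight edge at every move.
    As every non-sink agent has a tight edge, their outcomes are exactly the paths made of tight edges.
    By Subsection~\ref{SUB:efficient}, this is \textit{efficient implementation}.
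    Finally, an equilibrium path $P$ is efficient, so $(w_i + w_j) \cdot \ell(P) \leq (w_i + w_j) \cdot \ell(Q)$ for all agents $i,j$ and all paths $Q$.
    This gives \textit{pairwise collusion-proofness}.
\end{proof}

\section{Additional results} \label{APP:additional}

This appendix supports the comments in Section~\ref{SEC:discussion} and plays no part in the proof of Theorem~\ref{TH:main}.

\begin{observation}[Partial ties do not suffice] \label{OBS:ties}
    A rule can satisfy \textit{efficient implementation} and \textit{pairwise collusion-proofness} and yet assign different liabilities to two efficient paths.
\end{observation}

\begin{proof}
    Take agents $s,i,j,t$ and edges $st, si, it, ij, jt$.
    (GHMR use this graph for another purpose in their Observation~1.)
    Assumption~\ref{AS:bottleneck} holds because of the edge~$st$.
    Let $\ell(st) = \ell(it) = \ell(jt) = 1$, $\ell(si) = 0$, and $\ell(ij) = 2$.
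    Define $\phi(\cdot,\ell)$ as follows.
    \begin{center}
        \begin{tabular}{lccccc} \toprule
            Path & Total loss & $\phi_s$ & $\phi_i$ & $\phi_j$ & $\phi_t$ \\ \midrule
            $P_1 = (s \to t)$ & 1 & 1 & 0 & 0 & 0 \\
            $P_2 = (s \to i \to t)$ & 1 & 0 & 0 & 0 & 1 \\
            $P_3 = (s \to i \to j \to t)$ & 3 & 2 & 0 & 0 & 1 \\ \bottomrule
        \end{tabular}
    \end{center}
    At all other loss functions, let $\phi$ divide the total equally.
    Both axioms apply to one loss function at a time, and equal division satisfies them, so only $\ell$ needs checking.

    Agent $i$ is indifferent between her options.
    If she chooses $j$, the source strictly prefers~$t$ and the outcome is~$P_1$.
    If she chooses $t$, the source strictly prefers $i$ and the outcome is~$P_2$.
    Hence $\mathcal{S}(\ell;\phi) = \{P_1,P_2\} = \mathcal{E}(\ell)$.

    A deviation leading to $P_3$ lowers nobody's liability.
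    The only other unilateral deviation that changes an equilibrium outcome is the source's switch from $P_2$ to~$P_1$.
    It costs the source one unit and saves no partner more than one unit.
    Thus \textit{pairwise collusion-proofness} holds, although $\phi(P_1,\ell) \neq \phi(P_2,\ell)$.
\end{proof}

The same loss function illustrates the comment on zero weights.
It arises from a complete tie by raising $\ell(ij)$ from $0$ to~$2$.
Under the fixed-weight rule with $w_s = 1$, agent $i$ has weight zero and may choose $j$, but the source then goes directly to~$t$.
The equilibrium outcomes at $\ell$ are again exactly $P_1$ and $P_2$, so this loss function reveals no failure of \textit{efficient implementation}.

\end{document}
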